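\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\zf}{\mathfrak z}
\newcommand{\nf}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
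\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title[Geometric Quotients of Sheets]{Geometric Quotients of Sheets in Symmetric Lie Algebras and the Exceptions to Katsylo's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
We determine the complex simple symmetric Lie algebras for which every sheet has a (possibly non-separated) geometric quotient, and so decide exactly when Katsylo's theorem on sheets of adjoint orbits extends to the symmetric setting. The theorem extends to all pairs except for an explicit family of orthogonal pairs, beginning with $(\so_9,\so_5\oplus\so_4)$, and the split pairs of types $F_4$ and $E_8$. Each of the exceptions has a sheet whose orbits cannot be separated by any invariant morphism to an algebraic space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
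\tableofcontents

\section{Introduction}

Katsylo \cite{Katsylo} proved that every sheet of a complex reductive Lie algebra has a geometric quotient. This article settles the corresponding problem for symmetric Lie algebras. We first reduce the existence of a quotient to a closedness property of the conjugacy relation on Slodowy slices, and then decide this property for every simple symmetric pair.

\subsection{Background and Previous Work}

\subsubsection{Sheets in Reductive Lie Algebras}

Given a connected algebraic group acting on a variety, the points whose orbits have a fixed dimension form a locally closed subset. The irreducible components of these subsets are the \emph{sheets} of the action. Since the orbit dimension is constant on any irreducible variety which has a geometric quotient, sheets are the largest irreducible subvarieties for which such a quotient can exist.

For the adjoint action of a connected reductive group $G$ on its Lie algebra $\g$, the sheets were classified by Borho--Kraft \cite{BK} and Borho \cite{Borho}. Each sheet contains a unique nilpotent orbit. Katsylo's theorem states that the sheet has an affine geometric quotient, obtained by intersecting the sheet with a Slodowy slice to this orbit and dividing by a finite group. Im Hof \cite{ImHof} later gave an algebraic proof. Carnovale--Esposito \cite{CE} proved an analog for sheets of spherical conjugacy classes, and Fr\"uh \cite{Fruh} has recently used Katsylo's theorem to study the singular locus of the Hitchin fibration.

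\subsubsection{Sheets in Symmetric Lie Algebras}

Let $\theta$ be an involution of $\g$, with eigenspace decomposition $\g=\kk\oplus\pp$, and let $K$ be the connected subgroup of the adjoint group with Lie algebra $\kk$. The action of $K$ on $\pp$, studied by Kostant--Rallis \cite{KR}, includes the adjoint action as the case where $\theta$ exchanges two copies of one Lie algebra. Its sheets are called \emph{$K$-sheets}.

The foundations of the theory of $K$-sheets are laid out by Tauvel--Yu \cite[Chapter 39]{TY}. Bulois \cite{Bulois} and Bulois--Hivert \cite{BH} carried over one half of Katsylo's theory, by showing that every $K$-sheet is covered by open subsets which are swept out smoothly by Slodowy slices. A $K$-sheet can contain several nilpotent orbits, so more than one slice may be needed.

\subsubsection{The Quotient Problem for $K$-Sheets}

The other half of Katsylo's theory is the existence of the quotient. Here one must allow non-separated schemes: for $(\mathfrak{sl}_2,\so_2)$, the quotient of $\pp\setminus\{0\}$ is the affine line with a doubled origin. For the regular sheet, that is, the open $K$-sheet, the orbit space was considered by Garc\'ia-Prada--Pe\'on-Nieto \cite{GPPN}. Hameister--Morrissey \cite{HM} proved that it is always a scheme, and described it by gluing copies of $\pp\git K$. To the best of our knowledge, it has not previously been decided whether the remaining $K$-sheets have geometric quotients. We show that the answer depends on the pair.

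\subsection{Main Results}

\subsubsection{Statement of the Main Result}

The pairs for which Katsylo's theorem fails are the following.

\begin{defi}\label{def:obstructed}
A symmetric pair $(\g,\kk)$ with $\g$ simple is \emph{obstructed} if it is isomorphic to one of:
\begin{enumerate}
\item $(\so_{p+q},\so_p\oplus\so_q)$, where $q\geq 4$ is even, $2p\geq q+6$ and $(p,q)\neq(6,6)$;
\item $(\so_{11},\so_5\oplus\so_6)$;
\item the split pairs $(\mathfrak f_4,\mathfrak{sp}_6\oplus\mathfrak{sl}_2)$ and $(\mathfrak e_8,\so_{16})$.
\end{enumerate}
In (1), both $p\geq q$ and $p<q$ are permitted.
\end{defi}

\begin{teo}[Geometric Quotients of $K$-Sheets]\label{thm:main}
Let $\g$ be a complex simple Lie algebra with an involution $\theta$. Then the following statements hold:
\begin{enumerate}
\item If $(\g,\kk)$ is not obstructed, then every $K$-sheet $S\subset\pp$ has a geometric quotient $S/K$, which is a scheme of finite type over $\C$. It has an affine open cover indexed by the nilpotent orbits in $S$, each member of which is finite over $\pp\git K$.
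\item If $(\g,\kk)$ is obstructed, then there is a $K$-sheet $S\subset \pp$ such that no $K$-invariant morphism from $S$ to an algebraic space over $\C$ separates the $K$-orbits. In particular, $S$ has no geometric quotient.
\end{enumerate}
\end{teo}

\begin{rmk}
For the orthogonal pairs, the obstruction comes from the difference between $\SO_p\times\SO_q$ and $\mathrm S(\OO_p\times\OO_q)$. In types $F_4$ and $E_8$, however, $K$ is the whole centralizer of $\theta$ in $\mathrm{Aut}(\g)$. The failure therefore cannot be removed in general by replacing $K$ with a disconnected group of automorphisms of the pair.
\end{rmk}

\subsubsection{The Smallest Counterexample}

Let $K=\SO_5\times\SO_4$ act on the space of $5\times 4$ matrices, and consider the sheet containing the general matrices with singular values $(t_1,t_1,t_2,t_2)$. When $t_1$ and $t_2$ collide, these orbits degenerate to two distinct orbits of the same dimension, so the orbit space is non-separated along a curve. This alone would be harmless. However, the sheet contains a nilpotent orbit, of Jordan type $(5,3,1)$, such that every invariant neighborhood of this orbit contains \emph{both} members of some such pair. The corresponding point of the orbit space thus has no affine neighborhood.

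\subsubsection{Outline of the Proof of the Main Theorem}

A Slodowy slice carries an action of $\Gm$ which contracts it onto a nilpotent element. In Section \ref{sec:criteria} we use this action to show that a $K$-sheet has a geometric quotient if and only if $K$-conjugacy is a closed relation on each of its slices (Theorem \ref{thm:criterion}). We also give a local obstruction which applies to algebraic spaces (Proposition \ref{prop:obstruction}).

In Section \ref{sec:counterexamples} we build two-parameter families of elements of $\pp$ from a single $2\times2$ polynomial matrix. These exhibit the obstruction for all of the obstructed orthogonal pairs. Two of the families retain constant orbit dimension under the inclusions $\so_9\subset\mathfrak f_4$ and $\so_{16}\subset\mathfrak e_8$, and a computation with spin representations shows that the obstruction persists.

Sections \ref{sec:classical} and \ref{sec:exceptional} treat the remaining pairs. By Katsylo's theorem, $G$-conjugacy is a closed relation on each slice, and our task is to compare it with $K$-conjugacy. In the classical types this becomes a question about partitions. In the exceptional types we combine several general lemmas with the standard tables of nilpotent orbits.

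\subsection{Further Directions}

Theorem \ref{thm:main} classifies pairs. For an obstructed pair we do not list all of the sheets which lack a quotient, although Theorem \ref{thm:criterion} applies to each sheet individually. We also do not treat Vinberg's gradings by automorphisms of order greater than two. For these, a sheet need not lie in a sheet of $\g$, so the comparison with Katsylo's theorem is unavailable.

\subsection{Notation and Conventions}

\begin{enumerate}
\item We work over $\C$. Locally closed subsets carry their reduced structure, and schemes are not assumed to be separated.
\item $G$ denotes the adjoint group of $\g$ and $W$ its Weyl group. In the classical types we freely replace $G$ and $K$ with the usual isogenous matrix groups.
\item $H^\circ$ is the identity component of a group $H$. If $x$ acts linearly on a space containing a subspace $E$, then $E^x$ is the kernel of $x$ on $E$.
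\item Partitions are added part by part, and $n^k$ stands for $k$ parts equal to $n$. Nilpotent orbits in exceptional Lie algebras are named by their Bala--Carter labels.
\end{enumerate}

\section{Preliminaries}

This section collects the known results on which the proof depends.

\subsection{Geometric Quotients}

\begin{defi}[\cite{MFK}]
A $K$-invariant morphism $\pi:S\to Y$ to a scheme is a \emph{geometric quotient} if it is surjective, its fibers are the $K$-orbits, $Y$ has the quotient topology, and $\mathcal O_Y=(\pi_*\mathcal O_S)^K$.
\end{defi}

A geometric quotient is universal among invariant morphisms to schemes, and it restricts to a geometric quotient of any invariant open subset. Hence geometric quotients of the members of an invariant open cover of $S$ glue to a geometric quotient of $S$.

\subsection{Sheets of Reductive Lie Algebras}

\subsubsection{Slodowy Slices and Katsylo's Theorem}

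Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in a reductive Lie algebra $\g$, where the zero triple is allowed. Let $\gamma:\Gm\to G$ be the cocharacter with derivative $h$. The action
$$\rho(t)=t^2\Ad\gamma(t)^{-1}$$
preserves the Slodowy slice $\Sigma=e+\g^f$ and contracts it to $e$ as $t\to0$. The action map $G\times\Sigma\to\g$ is smooth \cite[Section 7.4]{Slodowy}. Throughout the article we write
$$\mathcal X=\{x\in\Sigma:\dim\g^x=\dim\g^e\},\qquad Q=Z_G(e,h,f),\qquad A=Q/Q^\circ .$$
By the contraction, every sheet of $\g$ which meets $\mathcal X$ contains $e$. Katsylo's result can therefore be stated as follows.

\begin{teo}[\cite{Katsylo, ImHof}]\label{thm:katsylo}
The group $Q^\circ$ acts trivially on $\mathcal X$. Two points of $\mathcal X$ are $G$-conjugate if and only if they are $A$-conjugate.
\end{teo}

\subsubsection{The Classification of Sheets}\label{sec:borho}

We use the following facts from \cite{BK,Borho}. The sheets $\mathcal S$ of $\g$ correspond to the conjugacy classes of pairs $(\lf,\mathcal O)$, where $\lf$ is a Levi subalgebra and $\mathcal O\subset\lf$ is a rigid nilpotent orbit. In type $A$ only the zero orbit is rigid. The dimension of the center $\zf(\lf)$ is called the \emph{rank} of $\mathcal S$.
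\begin{enumerate}
\item For $x\in\mathcal S$ we have $\dim\g^x=\dim\lf-\dim\mathcal O$.
\item If $e\in\mathcal S$, then the dimension of $\mathcal S\cap\Sigma$ is the rank of $\mathcal S$. The map $\mathcal S\cap\Sigma\to\g\git G$ is finite, and its image is the image of $\zf(\lf)$.
\item If $\mathcal O=0$, then $\overline{\mathcal S}=G\cdot(\zf(\lf)+\nf)$, where $\nf$ is the nilradical of any parabolic subalgebra with Levi factor $\lf$.
\item If $x\in\mathcal S$ has Jordan decomposition $s+n$, then the unique nilpotent orbit in $\mathcal S$ is induced from the orbit of $n$ in $\g^s$.
\end{enumerate}

\subsubsection{The Classical Lie Algebras}\label{sec:partitions}

For $x\in\gl(V)$, let $\lambda(x)$ be the sum of the Jordan types of $x$ at all of its eigenvalues. Its parts $\lambda_1\geq\lambda_2\geq\cdots$ are the degrees of the invariant factors of $x$. We have
\begin{equation}\label{eq:dim}
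\dim\gl(V)^x=\sum_i(2i-1)\lambda_i,\qquad \dim\so(V)^x=\tfrac12\big(\dim\gl(V)^x-r(x)\big).
\end{equation}
In the second formula $x\in\so(V)$, and $r(x)$ is the number of Jordan blocks of odd size with eigenvalue $0$.

A partition is \emph{orthogonal} (resp.\ \emph{symplectic}) if its even (resp.\ odd) parts have even multiplicity. Let $\g=\so(V)$ (resp.\ $\mathfrak{sp}(V)$) and $x\in\mathcal X$. By fact (4) above and \cite[Sections 7.2--7.3]{CM}, the Jordan type of $e$ is the \emph{collapse} of $\lambda(x)$, that is, the largest orthogonal (resp.\ symplectic) partition dominated by $\lambda(x)$.

\subsection{Slices of $K$-Sheets}\label{sec:slices}

By \cite{KR}, we have $\dim Gx=2\dim Kx$ for $x\in\pp$, and $\pp$ contains finitely many nilpotent orbits. Moreover, each nilpotent $e\in\pp$ lies in a \emph{normal} triple, meaning one with $h\in\kk$ and $f\in\pp$, and this triple is unique up to $K$-conjugacy. In particular, each $K$-sheet lies in a sheet of $\g$. From now on all triples are normal, so that $\gamma$ takes values in $K$ and $\theta$ acts on $Q$ and on $A$.

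\begin{defi}
Let $S$ be a $K$-sheet and let $e\in S$ be nilpotent. The \emph{slice} of $S$ at $e$ is $X=S\cap\Sigma\subset\mathcal X\cap\pp$. Its \emph{conjugacy relation} is $R=\{(x,y)\in X\times X:y\in Kx\}$.
\end{defi}

The slice $X$ is closed in $\Sigma$, since no point of $\Sigma$ has a smaller orbit dimension than $e$. Both $X$ and the constructible set $R$ are stable under $\rho$.

\begin{prop}\label{prop:slices}
The action map $K\times X\to S$ is smooth. Its images $K\cdot X$ form an open cover of $S$ as $e$ runs through representatives of the nilpotent orbits in $S$. The morphism $X\to\pp\git K$ is finite.
\end{prop}

\begin{proof}
The first two assertions are proved in \cite[Section 2]{BH}. By transversality, each orbit in $S$ meets $X$ in a finite set. The nilpotent elements of $X$ therefore form a finite $\rho$-stable set, which must be $\{e\}$. This is the fiber of $X\to\pp\git K$ over the origin, so finiteness follows from the graded Nakayama lemma.
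\end{proof}

\subsection{Stabilizers for the Orthogonal Pairs}\label{sec:orth}

Let $V=V_+\oplus V_-$ be an orthogonal sum of non-degenerate quadratic spaces of dimensions $p$ and $q$; we call $(p,q)$ the \emph{signature} of $V$. Let $J=\pm1$ on $V_\pm$ and let $\theta=\Ad J$ on $\so(V)$. Set $\widetilde K=\OO(V_+)\times\OO(V_-)$, and let
$$\delta=(\det,\det):\widetilde K\to\{\pm1\}^2,$$
so that $K=\ker\delta$.

We recall the description of nilpotent elements by signed Young diagrams \cite{Ohta}, \cite[Chapter 9]{CM}. Given a normal triple, let $M_j$ be the multiplicity space in $V$ of the $j$-dimensional simple $\mathfrak{sl}_2$-module. The centralizer of the triple in $\OO(V)$ and its centralizer in $\widetilde K$ are respectively
\begin{equation}\label{eq:cent}
\prod_{j\text{ odd}}\OO(M_j)\times\prod_{j\text{ even}}\Sp(M_j)\quad\text{and}\quad
\prod_{j\text{ odd}}\big(\OO(M_j^+)\times\OO(M_j^-)\big)\times\prod_{j\text{ even}}\GL_{\dim M_j/2}.
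\end{equation}
Here $M_j^\pm$ are the eigenspaces of $J$ on the vectors of weight zero. We call the odd-dimensional simple summands given by orthogonal bases of the $M_j^\pm$ the \emph{odd rows}, and we say that these have \emph{sign} $\pm$. The eigenvalues of $J$ alternate along a row, so $-1$ on an odd row of sign $+$ (resp.\ $-$) has $\delta=(-1,1)$ (resp.\ $\delta=(1,-1)$). For a general $x\in\pp$, the odd rows of $x$ are those of its restriction to its generalized kernel.

\begin{lem}\label{lem:stab}
Let $x\in\pp$. The stabilizer of $x$ in $\widetilde K$ contains no element with $\delta=(-1,-1)$ if and only if both of the following hold:
\begin{enumerate}
\item every Jordan block of $x$ with non-zero eigenvalue has even size;
\item all odd rows of $x$ have the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_t$ be the generalized eigenspaces of $x$, so that $JE_t=E_{-t}$. The stabilizer is a product of one factor for $E_0$ and one factor for each pair $\pm t\neq0$.

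For $t\neq 0$, the form $(v,Jv')$ on $E_t$ is symmetric and non-degenerate, and $x-t$ is self-adjoint for it. The corresponding factor is the centralizer of $x-t$ in $\OO(E_t)$. Both eigenspaces of $J$ in $E_t\oplus E_{-t}$ are isomorphic to $E_t$ as representations of this factor, so $\delta=(\det_{E_t},\det_{E_t})$ on it. Its reductive part is $\prod_j\OO_{m_j}$, where $m_j$ is the number of blocks of size $j$, and $\det_{E_t}$ restricts to $\det^j$ on $\OO_{m_j}$. Hence its image under $\delta$ is generated by $(-1,-1)$ if there is a block of odd size, and is trivial otherwise.

By \eqref{eq:cent}, the image of the factor for $E_0$ is generated by $(-1,1)$ if there is an odd row of sign $+$, together with $(1,-1)$ if there is one of sign $-$. The lemma follows.
\end{proof}

\section{Criteria for the Existence of a Quotient}\label{sec:criteria}

In this section $(\g,\kk)$ is an arbitrary semisimple symmetric pair.

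\subsection{Closedness of the Conjugacy Relation}

\begin{teo}\label{thm:criterion}
A $K$-sheet $S$ has a geometric quotient if and only if, for every nilpotent $e\in S$, the conjugacy relation $R$ is closed in $X\times X$. In this case each $(K\cdot X)/K$ is finite over $\pp\git K$, and in particular affine.
\end{teo}

\begin{proof}
Suppose $\pi:S\to Y$ is a geometric quotient. Let $N\subset X$ be the preimage of an affine neighborhood of $\pi(e)$. Affine schemes are separated, so $R\cap(N\times N)$ is closed in $N\times N$. The $\rho$-translates of $N\times N$ cover $X\times X$ and $R$ is $\rho$-stable, so $R$ is closed.

For the converse, by Proposition \ref{prop:slices} it suffices to construct a quotient of $U=K\cdot X$ when $R$ is closed. We first form the quotient of $X$ by $R$, following \cite[Lemma 17]{Kollar}. Let
$$B=\ker\big(\mathrm{pr}_1^*-\mathrm{pr}_2^*:\C[X]\to\C[R]\big).$$
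This is a subalgebra of $\C[X]$, and it is the kernel of a map of finite $\C[\pp]^K$-modules. Thus $Y=\Spec B$ is finite over $\pp\git K$, and $X\to Y$ is finite and surjective.

We claim that $B$ separates the $R$-classes. It is enough to consider classes lying over one point of $\pp\git K$. Complete at this point, which is an exact operation. Then $\C[X]$ and $\C[R]$ become the products of their completed local rings at the points of the fibers. The idempotent of the first product which equals $1$ precisely on a given class has the same two pullbacks to the second product. It therefore lies in the completion of $B$, which proves the claim.

The morphism $K\times X\to U$ is smooth and surjective, so $(K\times X)\times_U(K\times X)$ is reduced. An element of $B$, viewed as a function on $K\times X$, has equal pullbacks to this fiber product, and so descends to $U$. We obtain an invariant morphism $\pi:U\to Y$ whose fibers are the orbits. As $\pi|_X$ is finite and surjective, $Y$ has the quotient topology. Finally, for $b\in B$, an invariant function on $\pi^{-1}(Y_b)$ is determined by its restriction to $X_b$, and this restriction lies in $B_b$. Hence $\pi$ is a geometric quotient.
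\end{proof}

We will verify closedness through the following condition on $S$ and $e$:
\begin{equation}\label{eq:star}
\text{any two points of $X$ which are $A$-conjugate are $K$-conjugate.}\tag{$\dagger$}
\end{equation}
Note that \eqref{eq:star} holds if $Q\cap K\to A$ is surjective, and also if $A$ fixes every point of $X$.

\begin{cor}\label{cor:closed}
The relation $R$ is closed if \eqref{eq:star} holds, or if $\dim X\leq1$.
\end{cor}

\begin{proof}
If \eqref{eq:star} holds, then $R=\{(x,y)\in X\times X:y\in Ax\}$ by Theorem \ref{thm:katsylo}, and this set is closed. If $\dim X\leq1$, then $\dim R\leq1$ by Proposition \ref{prop:slices}. Being constructible and $\rho$-stable, $R$ is then a finite union of $\rho$-orbits. The closure of such an orbit adds only the point $(e,e)$, which lies in $R$.
\end{proof}

\subsection{An Obstruction for Algebraic Spaces}

\begin{prop}\label{prop:obstruction}
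Let $\Omega\subset\C^2$ be a ball centered at $0$, and let $z,z':\Omega\to\pp$ be holomorphic maps with $z(0)=z'(0)$, all of whose values have the same orbit dimension. Assume that every neighborhood of $0$ contains:
\begin{enumerate}
\item a point $w_0$ with $z'(w_0)\notin Kz(w_0)$;
\item a point $w_1$ with $z'(w_1)=z(w_1)$, near which $z'(w)=k(w)\cdot z(w)$ for some holomorphic map $k$ with values in $K$.
\end{enumerate}
Then $z(\Omega)$ and $z'(\Omega)$ lie in a common $K$-sheet $S$, and no $K$-invariant morphism from $S$ to an algebraic space separates the orbits.
\end{prop}

\begin{proof}
As $\Omega$ is an irreducible analytic space, $z(\Omega)$ lies in some $K$-sheet $S$. By (2) and the identity theorem, so does $z'(\Omega)$.

Let $\pi:S\to Y$ be an invariant morphism. Choose an \'etale morphism $Y'\to Y$ from an affine scheme whose image contains $\pi(z(0))$. The \'etale morphism of schemes $S\times_YY'\to S$ has an analytic section near $z(0)$. After shrinking $\Omega$, we may compose $z$ and $z'$ with this section and with the projection to $Y'$. We obtain maps $\zeta,\zeta':\Omega\to Y'$ which pull back regular functions to holomorphic functions.

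Take $w_1\in\Omega$ as in (2), and let $\mathcal O_1$ be the local ring of holomorphic germs at $w_1$. The morphisms $\Spec\mathcal O_1\to Y'$ defined by $\zeta$ and $\zeta'$ agree at the closed point. Their composites with $Y'\to Y$ are equal, because $k\in K(\mathcal O_1)$ and $\pi$ is invariant. The diagonal of $Y'\to Y$ is an open immersion, so the two morphisms are equal. The identity theorem now gives $\zeta=\zeta'$ on $\Omega$. In particular $\pi(z(w_0))=\pi(z'(w_0))$ for a point $w_0\in\Omega$ as in (1).
\end{proof}

\section{Sheets without a Geometric Quotient}\label{sec:counterexamples}

In this section we prove the second statement of Theorem \ref{thm:main}, by constructing maps which satisfy the hypotheses of Proposition \ref{prop:obstruction}.

\subsection{Families Arising from Polynomial Matrices}

\subsubsection{The Building Blocks}

For $w=(c,u)\in\C^2$ and a variable $\xi$, set
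$$M=\begin{pmatrix}\xi^3-c\xi&u\\-u&\xi\end{pmatrix},\qquad \Pi=\det M=\xi^4-c\xi^2+u^2 .$$
Let $F$ be a product of powers of $\xi^2$ and $\Pi$, and let $d$ be its degree. We consider the $\C[\xi]$-modules
$$\mathsf B(F)=\C[\xi]^2/FM\,\C[\xi]^2,\qquad \mathsf C(F)=\C[\xi]/(\xi F).$$
If $v_1,v_2$ are the standard generators, then for every $w$ the elements $\xi^iv_1$ $(0\leq i<d+3)$ and $\xi^iv_2$ $(0\leq i<d+1)$ form a basis of $\mathsf B(F)$. We call their spans the two \emph{rows} of $\mathsf B(F)$. The module $\mathsf C(F)$ consists of one row, with basis $\xi^i$ $(0\leq i<d+1)$.

Let $N(\xi)$ be either of the presentation matrices $FM$ and $\xi F$. Then $N(-\xi)^{\mathsf t}=-N(\xi)$. The usual residue pairing
$$\beta_w(v,v')=\text{the coefficient of $\xi^{-1}$ in the expansion at $\infty$ of }\ v(-\xi)^{\mathsf t}N(\xi)^{-1}v'(\xi)$$
is therefore a well-defined symmetric form on the module, for which multiplication by $\xi$ is skew. Set $D=\pm\mathrm{diag}(1,-1)$ for $\mathsf B(F)$ and $D=\pm1$ for $\mathsf C(F)$. Then $DN(-\xi)D=-N(\xi)$, so $Jv(\xi)=Dv(-\xi)$ defines an isometric involution which anticommutes with $\xi$. In the above bases, $J$ is independent of $w$.

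At $w=0$ the matrix $N$ is diagonal and its entries are odd powers of $\xi$. Hence $\beta_0$ is non-degenerate, and our rows are odd rows of the nilpotent operator $\xi$ in the sense of Section \ref{sec:orth}. The two rows of $\mathsf B(F)$ have the same sign, since their lengths differ by $2$ and their generators have opposite eigenvalues for $J$. This sign, like that of $\mathsf C(F)$, can be prescribed by the choice of $D$. The signature of $\mathsf B(F)$ is $(d+2,d+2)$, and for $u\neq0$ its invariant factors are $F\Pi$ and $F$.

\subsubsection{The Five Families}

Let $V$ be one of the orthogonal sums in the following table. We give the rows of the first summand the sign $-$, and all other rows the sign $+$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|l}
& $V$ & $(p,q)$ & invariant factors, $u\neq0$ & type at $w=0$\\ \hline
I & $\mathsf B(\xi^2)\oplus\mathsf C(1)^{\oplus l}$ & $(4+l,4)$ & $\xi^2\Pi,\ \xi^2,\ (\xi)^{\times l}$ & $(5,3,1^l)$\\
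II & $\mathsf B(\xi^4)\oplus\mathsf C(\xi^2)^{\oplus k}\oplus\mathsf C(1)^{\oplus l}$ & $(6+k+l,6+2k)$ & $\xi^4\Pi,\ \xi^4,\ (\xi^3)^{\times k},\ (\xi)^{\times l}$ & $(7,5,3^k,1^l)$\\
III & $\mathsf B(1)\oplus\mathsf C(\xi^2\Pi)$ & $(5,6)$ & $\xi^3\Pi,\ \Pi$ & $(7,3,1)$\\
IV & $\mathsf B(1)\oplus\mathsf C(\Pi)$ & $(5,4)$ & $\xi\Pi,\ \Pi$ & $(5,3,1)$\\
V & $\mathsf B(1)\oplus\mathsf B(\Pi)$ & $(8,8)$ & $\Pi^2,\ \Pi,\ \Pi$ & $(7,5,3,1)$
\end{tabular}
\end{center}

In family I we require $l\geq1$, and in family II we require $k+l\geq1$. Thus there is always a row of sign $+$.

Using the chosen bases, regard $V$ as a fixed vector space with the form $\beta_0$, and let $x_w$ be multiplication by $\xi$. Write $\beta_w(v,v')=\beta_0(H_wv,v')$. The operator $H_w$ is self-adjoint and commutes with $J$, and $H_0=1$. On a small ball $\Omega$ about $0$, the binomial series defines an isometry $H_w^{1/2}:(V,\beta_w)\to(V,\beta_0)$ commuting with $J$. We set
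$$z(w)=H_w^{1/2}x_wH_w^{-1/2}\in\pp\subset\so(V).$$
Let $a\in\widetilde K$ act as $-1$ on one row of sign $-$ and on one row of sign $+$, and as $1$ on the other rows. Then $\delta(a)=(-1,-1)$, and in particular $a\in\SO(V)$. We set $z'(w)=a\,z(w)\,a^{-1}$.

\begin{lem}\label{lem:families}
In each of the five families, after shrinking $\Omega$, the following statements hold:
\begin{enumerate}
\item The dimension of $\so(V)^{z(w)}$ is constant on $\Omega$.
\item If $u=0$, then $z'(w)=z(w)$.
\item Near any point $(c,0)\in\Omega$ with $c\neq0$, we have $z'(w)=k(w)\cdot z(w)$ for a holomorphic map $k$ with values in $\SO(V_+)\times\SO(V_-)$.
\end{enumerate}
\end{lem}

\begin{proof}
In passing from $u\neq0$ to $w=0$, each summand $\mathsf B(F)$ changes two adjacent parts $(d+4,d)$ of $\lambda(z(w))$ to $(d+3,d+1)$. This increases both $\dim\gl(V)^{z(w)}$ and $r(z(w))$ by $2$. By \eqref{eq:dim}, the dimension of $\so(V)^{z(w)}$ at $w=0$ equals its generic value, and (1) follows by semicontinuity.

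If $u=0$, the rows are $x_w$-stable and mutually orthogonal for $\beta_w$. Hence $a$ commutes with $x_w$ and $H_w$, which gives (2).

Near $(c,0)$, the polynomial $\Pi$ has a pair of simple non-zero roots $\pm t(w)$ depending holomorphically on $w$. The corresponding eigenlines in the first summand of $V$ span a non-degenerate $J$-stable plane of signature $(1,1)$. Let $b(w)$ act as $-1$ on this plane and as $1$ on its orthogonal complement. Then $b(w)\in\widetilde K$ commutes with $z(w)$ and has $\delta(b(w))=(-1,-1)$. We may therefore take $k(w)=ab(w)$.
\end{proof}

For the rest of the section, $w_0$ denotes a point $(2t^2,t^2)\in\Omega$ with $t\neq0$. Such points accumulate at $0$, and at them $\Pi=(\xi^2-t^2)^2$.

\subsection{The Orthogonal Pairs}

\begin{prop}\label{prop:bad-orth}
The conclusion of Theorem \ref{thm:main}(2) holds for the obstructed orthogonal pairs.
\end{prop}

\begin{proof}
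Family I realizes $q=4$ and $p\geq5$. Family II realizes all $(p,q)\neq(6,6)$ with $q\geq6$ even and $2p\geq q+6$. Family III realizes $(5,6)$. By Lemma \ref{lem:families} and Proposition \ref{prop:obstruction}, it suffices to show that $z'(w_0)\notin Kz(w_0)$. We do so for families I--IV; the last of these is the example described in the introduction.

The invariant factors show that all Jordan blocks of $z(w_0)$ with non-zero eigenvalue have even size. The first summand contributes no odd rows. The summands $\mathsf C(1)$ and $\mathsf C(\xi^2)$ do not depend on $w$, and contribute rows of sign $+$. The summands $\mathsf C(\xi^2\Pi)$ and $\mathsf C(\Pi)$ have signatures $(3,4)$ and $(3,2)$, of which the non-zero eigenvalues account for $(2,2)$. Their generalized kernels are thus single rows of signatures $(1,2)$ and $(1,0)$, again of sign $+$.

By Lemma \ref{lem:stab}, no element of the coset $Ka$ stabilizes $z(w_0)$, as required.
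\end{proof}

\subsection{The Split Pairs of Types $F_4$ and $E_8$}

We use family IV for $F_4$ and family V for $E_8$. Recall that
$$\mathfrak f_4=\so_9\oplus\Delta,\qquad\mathfrak e_8=\so_{16}\oplus\Delta,$$
where $\Delta$ is the spin module in the first case and either half-spin module in the second. In both cases there is a corresponding homomorphism $\Spin(V)\to G$.

Choose lifts $\tilde J,\tilde a\in\Spin(V)$ of $J$ and $a$. In the Clifford algebra, $\tilde J$ is up to sign the product of an orthonormal basis of $V_-$. Hence $\tilde J^2=1$, as $4$ divides $q$, and $\tilde a\tilde J\tilde a^{-1}=-\tilde J$, as $\det(a|_{V_-})=-1$. It follows that $\tilde a$ interchanges the two eigenspaces $\Delta_+$ and $\Delta_-$ of $\tilde J$ on $\Delta$. The involution $\theta=\Ad\tilde J$ has
$$\kk=\so(V_+)\oplus\so(V_-)\oplus\Delta_+,$$
which has dimension $24$ or $120$ respectively. Thus $\theta$ is the split involution. We regard $z$ and $z'$ as maps to its $(-1)$-eigenspace $\pp\subset\g$.

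\subsubsection{Constancy of the Orbit Dimension}

\begin{lem}\label{lem:spin-dim}
For a suitable choice of the half-spin module in type $E_8$, the dimension of $\g^{z(w)}$ is constant near $w=0$, and $\Delta^{z(w)}\neq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:families}(1) and semicontinuity, it suffices to show that $\Delta^{z(w)}$ has the same positive dimension at $w=0$ as at a general point. At a general point $\Pi$ has roots $\pm t_1,\pm t_2$, where $t_1/t_2$ is general. Let $E_1,E_2$ be the generalized eigenspaces for $t_1,t_2$. The full spin module is $\Lambda^\bullet(E_1\oplus E_2)\otimes\det^{-1/2}$. The kernel of the semisimple part of $z(w)$ on it is the tensor product of the middle exterior powers of $E_1$ and $E_2$.

In type $F_4$, the general $z(w)$ is semisimple and $\dim E_i=2$, so $\dim\Delta^{z(w)}=4$. At $w=0$ the Jordan type is $(5,3,1)$, so $h$ has coordinates $(4,2,2,0)$. Its weights on $\Delta$ are the numbers $\pm2\pm1\pm1$, each choice of signs occurring twice. These are all even, and $0$ has multiplicity $4$. Thus $\dim\Delta^{z(0)}=4$.

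In type $E_8$, the kernel $\Lambda^2E_1\otimes\Lambda^2E_2$ lies in a single half-spin module. By continuity this is the same module for all general $w$, and we take it to be $\Delta$. The nilpotent part of $z(w)$ has type $(2,1,1)$ on $E_i$, and so type $(2,2,1,1)$ on $\Lambda^2E_i$. The tensor product of blocks of sizes $m$ and $n$ has $\min(m,n)$ blocks, so
$$\dim\Delta^{z(w)}=4\cdot2+12\cdot1=20.$$
At $w=0$ the Jordan type is $(7,5,3,1)$, so $h$ has coordinates $(6,4,4,2,2,2,0,0)$. Its weights on $\Delta$ are the numbers $\pm3\pm2\pm2\pm1\pm1\pm1$, each choice of signs occurring twice. These are all even, and ten choices of signs give $0$. Thus $\dim\Delta^{z(0)}=20$.
\end{proof}

\subsubsection{Distinguishing the Two Orbits}

\begin{prop}\label{prop:bad-exc}
The conclusion of Theorem \ref{thm:main}(2) holds for the split pairs of types $F_4$ and $E_8$.
\end{prop}

\begin{proof}
We have $z'=\Ad(\tilde a)z$, so by Lemma \ref{lem:spin-dim} all values of $z$ and $z'$ have the same orbit dimension. The map $k$ of Lemma \ref{lem:families}(3) lifts locally to $\Spin(V_+)\times\Spin(V_-)$, which maps to $K$. To apply Proposition \ref{prop:obstruction}, it remains to show that $x=z(w_0)$ and $\Ad(\tilde a)x$ are not $K$-conjugate.

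Let $x=s+n$ be the Jordan decomposition, and choose a normal triple $(n,h',f')$ in $\so(V)^s$. Since normal triples through $n$ in $\g^s$ are conjugate, the multiset of eigenvalues of $h'$ on
$$\kk^s=\big(\so(V_+)\oplus\so(V_-)\big)^s\oplus\Delta_+^s$$
is an invariant of the $K$-orbit of $x$. Transporting by $\tilde a$, we see that the same invariant for $\Ad(\tilde a)x$ is obtained by replacing $\Delta_+^s$ with $\Delta_-^s$. If the two elements were $K$-conjugate, then every eigenvalue of $h'$ on $\Delta^s=\Delta_+^s\oplus\Delta_-^s$ would therefore have even multiplicity.

Let $E\subset V$ be the generalized eigenspace of $x$ for $t$. In type $F_4$ we have $\Delta^s=\Lambda^2E$, and $n$ has type $(2,2)$ on $E$. The eigenvalues of $h'$ on $E$ are $1,1,-1,-1$, so the eigenvalue $2$ has multiplicity one on $\Delta^s$.

In type $E_8$, the kernel of $s$ on the full spin module is $\Lambda^4E$, and it lies in one half-spin module. Since $\Delta^x\neq0$, we get $\Delta^s=\Lambda^4E$. Here $n$ has type $(4,2,2)$ on $E$, so the eigenvalues of $h'$ on $E$ are $3,1,1,1,-1,-1,-1,-3$. The eigenvalue $6$ has multiplicity one on $\Delta^s$. In both cases the two elements are therefore not $K$-conjugate.
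\end{proof}

\section{Existence of Quotients in the Classical Types}\label{sec:classical}

In this section we show that \eqref{eq:star} always holds for an unobstructed classical pair. We fix a $K$-sheet $S$ and a nilpotent element $e\in S$, and keep the notation of Section \ref{sec:slices}.

\subsection{Comparison with the General Linear Group}

\begin{lem}\label{lem:gl}
Let $\g=\so(V)$ (resp.\ $\mathfrak{sp}(V)$) and let $x\in\mathcal X$. If $\lambda(x)$ is orthogonal (resp.\ symplectic), then $A$ fixes $x$.
\end{lem}

\begin{proof}
By Section \ref{sec:partitions}, the Jordan type of $e$ is $\lambda(x)$, so $\dim\gl(V)^x=\dim\gl(V)^e$. The points of $Ax$ thus lie in the analog of $\mathcal X$ for $\gl(V)$, and they are $\GL(V)$-conjugate. The centralizer of a triple in $\GL(V)$ is connected, so these points coincide by Theorem \ref{thm:katsylo}.
\end{proof}

\begin{prop}\label{prop:classical}
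Condition \eqref{eq:star} holds if $\g$ is of type $A$, and for the pairs $(\mathfrak{sp}_{2n},\gl_n)$, $(\mathfrak{sp}_{2m+2n},\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n})$ and $(\so_{2n},\gl_n)$.
\end{prop}

\begin{proof}
In type $A$ the group $A$ is trivial. In the other cases $\theta=\Ad J$ for an isometry $J$ of $V$, and the elements of $\pp$ anticommute with $J$.

For $(\mathfrak{sp}_{2n},\gl_n)$ we have $J^2=-1$ and $Q=\prod_{j\text{ odd}}\Sp(M_j)\times\prod_{j\text{ even}}\OO(M_j)$, where the $M_j$ are again the multiplicity spaces. The element $\tau=J\gamma(\sqrt{-1})$ lies in $Q$, and $Q\cap K$ is its centralizer in $Q$. For even $j$ it acts on $M_j$ with square $1$, and so commutes with a reflection if $M_j\neq 0$. Hence $Q\cap K\to A$ is surjective.

For the last two pairs, $(Jv,v')$ is a symplectic form for which every $x\in\pp$ is self-adjoint. Each Jordan block of such an operator occurs an even number of times. Thus all parts of $\lambda(x)$ have even multiplicity, and Lemma \ref{lem:gl} applies.
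\end{proof}

\subsection{The Unobstructed Orthogonal Pairs}

\begin{prop}\label{prop:good-orth}
If $(\so_{p+q},\so_p\oplus\so_q)$ is not obstructed, then \eqref{eq:star} holds.
\end{prop}

\begin{proof}
Suppose that $x\in X$ and $a\in Q\subset\SO(V)$ satisfy $ax\notin Kx$. We will show that the pair is obstructed.

\emph{Step 1: constraints on $x$ and $e$.} The second group in \eqref{eq:cent} meets every component of the first. By Theorem \ref{thm:katsylo} we may thus assume that $a\in\widetilde K$, and then $\delta(a)=(-1,-1)$. The stabilizer of $x$ contains no element with this value of $\delta$, whereas the stabilizer of $e$ does. By Lemma \ref{lem:stab}, $x$ satisfies both conditions of that lemma, and $e$ has odd rows of both signs. After interchanging $V_+$ and $V_-$ if necessary, all odd rows of $x$ have sign $+$.

Write $\lambda(x)=\mu+2\nu$, where $\mu$ is the Jordan type at $0$, and $\nu$ is the sum of the Jordan types at one member of each pair of non-zero eigenvalues. All parts of $\nu$ are even. By Lemma \ref{lem:gl}, $\lambda(x)$ is not orthogonal. It follows that:
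\begin{enumerate}
\item[(a)] $\nu\neq0$, and if $\nu$ has $m$ parts, then $\mu_1,\dots,\mu_m$ are not all odd (where $\mu$ is padded with zeros).
\end{enumerate}

The non-zero eigenvalues contribute $(|\nu|,|\nu|)$ to the signature $(p,q)$. A pair of parts of $\mu$ of even size $n$ contributes $(n,n)$. An odd row of length $n$ and sign $+$ contributes $(\frac{n+1}2,\frac{n-1}2)$ if $n\equiv1\pmod4$, and $(\frac{n-1}2,\frac{n+1}2)$ if $n\equiv3\pmod 4$. In particular $q$ is even. The numbers of odd rows of $e$ of signs $+$ and $-$ are positive, and are congruent modulo $2$ to $p$ and $q$ respectively. Hence:
\begin{enumerate}
\item[(b)] the collapse of $\lambda(x)$ has at least three odd parts, and at least four if $p$ is even.
\end{enumerate}

\emph{Step 2: if $2p-q\leq4$, then $(p,q)=(5,6)$.} The contributions to $2p-q$ are $|\nu|$ from the non-zero eigenvalues, $0$ from each part $3$ of $\mu$, and $2$ from each part $1$, each part $7$ and each pair $(2,2)$. All other contributions are at least $4$. Therefore either $\nu=(2)$ and $\mu$ is one of
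$$(3^k),\quad(3^k,1),\quad(7,3^k),\quad(3^k,2,2),$$
or else $\nu\in\{(4),(2,2)\}$ and $\mu=(3^k)$. By (a), $\lambda(x)$ is one of
$$(4),\quad(6,2),\quad(8),\quad(4,4),\quad(7,4).$$
Their collapses are $(3,1)$, $(5,3)$, $(7,1)$, $(4,4)$ and $(7,3,1)$. Only the last satisfies (b). It arises from $\nu=(2,2)$ and $\mu=(3)$, which give $(p,q)=(5,6)$.

\emph{Step 3: $q\neq2$.} If $q=2$, then $\nu=(2)$ and $\mu=(1^{p-2})$. By (a) we have $p=2$, which contradicts Step 2. Since $q\geq|\nu|>0$, we conclude that $q\geq4$.

\emph{Step 4: $(p,q)\neq(6,6)$.} Suppose $(p,q)=(6,6)$. If $|\nu|=2$, then the generalized kernel has signature $(4,4)$ and $\mu_1$ is even by (a). The only possibilities are $\mu=(4,4)$ and $\mu=(2^4)$, because $(2,2,1^4)$ has signature $(6,2)$. These give $\lambda(x)=(8,4)$ and $\lambda(x)=(6,2,2,2)$. If $|\nu|=4$, then the generalized kernel has signature $(2,2)$, so $\mu$ is $(3,1)$ or $(2,2)$, and $\lambda(x)$ has two parts. If $|\nu|=6$, then $\lambda(x)$ is $(12)$, $(8,4)$ or $(4,4,4)$.

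The collapses of $(6,2,2,2)$ and $(4,4,4)$ are $(5,3,2,2)$ and $(4,4,3,1)$. The collapse of a partition of $12$ with at most two parts has at most two parts. Every case thus contradicts (b).

Since $2p-q$ is even, Steps 2--4 show that the pair is obstructed.
\end{proof}

\section{Existence of Quotients in the Exceptional Types}\label{sec:exceptional}

In this section $\g$ is exceptional and $G$ is its adjoint group. We again fix a $K$-sheet $S$ and a nilpotent element $e\in S$. We also fix a sheet $\mathcal S$ of $\g$ containing $S$, with datum $(\lf,\mathcal O)$. By Corollary \ref{cor:closed}, in proving that $R$ is closed we may assume that
\begin{equation}\label{eq:assume}
A\neq1\quad\text{and}\quad \dim\zf(\lf)\geq\dim X\geq2 .
\end{equation}
The groups $A$, the types of the groups $Q^\circ$ and the dimensions of nilpotent orbits quoted below are taken from \cite[Section 13.1]{Carter}.

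\subsection{Sufficient Conditions on the Component Group}

\subsubsection{Lifting Invariant Components}

\begin{lem}\label{lem:S3}
Suppose that $A$ is $\Z/2$ or $S_3$, and that the image of $Q\cap K$ in $A$ is $A^\theta$. Then \eqref{eq:star} holds.
\end{lem}

\begin{proof}
This is clear if $\theta$ acts trivially on $A$. Otherwise $A=S_3$, and $\theta$ acts as conjugation by a transposition $\sigma$, so that $A^\theta=\langle\sigma\rangle$. Suppose $x,ax\in X$ with $a\notin\langle\sigma\rangle$. Applying $-\theta$, which fixes both points, gives $\theta(a)x=ax$. Hence $x$ is fixed by the $3$-cycle $a^{-1}\sigma a\sigma$. It follows that $Ax=\langle\sigma\rangle x\subset Kx$.
\end{proof}

\subsubsection{Inner Involutions}

Suppose that $\theta=\Ad g_0$, where $g_0$ lies in the simply connected cover $\widetilde G$ of $G$. The centralizer of $g_0$ in $\widetilde G$ is connected \cite{Steinberg}, so it maps onto $K$. Lift $\gamma$ to $\widetilde G$ and set
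$$\tau=g_0\,\gamma(\sqrt{-1}).$$
This element commutes with $g_0$ and centralizes the triple, so its image $\bar\tau\in G$ lies in $Q\cap K$. The centralizer of the triple in $\widetilde G$ commutes with $\gamma$. Hence $\theta$ acts on $Q$ as conjugation by $\bar\tau$, and an element of $Q$ lies in $K$ whenever its lifts commute with $\tau$.

\begin{lem}\label{lem:inner}
Let $\theta$ be inner. Then \eqref{eq:star} holds in each of the following cases:
\begin{enumerate}
\item $A=\Z/2$, and every automorphism of $Q^\circ$ is inner.
\item $Q=S_3$.
\item $A=\Z/2$ and $-1\in W$, the Weyl group of $Q^\circ$ does not contain $-1$, and $e$ has connected centralizer in the adjoint group of its Bala--Carter Levi subalgebra.
\end{enumerate}
\end{lem}

\begin{proof}
In case (2) we have $\bar\tau^2=1$, since $\theta^2=1$ and $S_3$ has trivial center. If $\bar\tau=1$, then $\tau$ is central and $Q\subset K$. Otherwise $A^\theta=\langle\bar\tau\rangle$, and Lemma \ref{lem:S3} applies.

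In cases (1) and (3), the map $Q\cap K\to A$ is surjective if $\bar\tau\notin Q^\circ$. We therefore assume that $\bar\tau\in Q^\circ$.

In case (1), some element of $Q\setminus Q^\circ$ centralizes $Q^\circ$. Its lifts centralize the center of $\widetilde G$ and the identity component of the preimage of $Q$. They therefore commute with $\tau$, and again $Q\cap K\to A$ is surjective.

In case (3), consider the automorphism $\iota=-\Ad\gamma(\sqrt{-1})=\rho(-\sqrt{-1})$ of $\mathcal X$. For $x\in X$ we have $\iota(x)=\Ad(\bar\tau)x=x$, by Theorem \ref{thm:katsylo}. It is thus enough to show that the non-trivial element of $A$ acts on $\mathcal X$ as $\iota$.

Let $T$ be a maximal torus of $Q^\circ$ and let $L'=Z_G(T)$. The Lie algebra $\lf'$ of $L'$ is the Bala--Carter Levi subalgebra of $e$, and it contains the triple. By Theorem \ref{thm:katsylo} we have $\mathcal X\subset\lf'$. Let $x\in\mathcal X$. By the contraction, on each $T$-weight space of $\g$ the kernel of $\mathrm{ad}\,x$ has dimension at most that of the kernel of $\mathrm{ad}\,e$. The total dimensions agree, so equality holds on $\lf'$. Thus $\mathcal X$ is contained in its analog for $\lf'$. By Theorem \ref{thm:katsylo} for $\lf'$ and our hypothesis, any two $L'$-conjugate points of $\mathcal X$ are equal.

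Choose a maximal torus $T_0\supset T$ of $G$, and an element $n_0\in G$ which inverts it. Then $n_0$ normalizes $L'$, and we claim that $\Ad(n_0)y$ is $L'$-conjugate to $-y$ for all $y\in\lf'$. We may assume that the semisimple part $s$ of $y$ lies in $\mathrm{Lie}(T_0)$. Then $n_0$ sends $s$ to $-s$ and normalizes $(\lf')^s$. It preserves each nilpotent orbit of $(\lf')^s$, because the neutral element of a triple is conjugate to its negative. As nilpotent orbits are stable under $-1$, the claim follows.

Applying the claim to $e$, we find an element $g\in L'n_0\cap Q$. It inverts $T$, so $g\notin Q^\circ$. For $x\in\mathcal X$, both $\Ad(g)x$ and $\iota(x)$ lie in $\mathcal X$ and are $L'$-conjugate to $-x$. They are therefore equal.
\end{proof}

\subsubsection{Birational Polarizations}

The next lemma is well known in the theory of birational induction (see \cite[Section 4]{Losev}). We include a proof of the form we need.

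\begin{lem}\label{lem:birational}
Suppose that $\mathcal O=0$, and that the Springer map $G\times^P\nf\to\overline{Ge}$ is birational for some parabolic subgroup $P$ with Levi subalgebra $\lf$ and nilradical $\nf$. Then $Q$ acts trivially on $\mathcal S\cap\Sigma$.
\end{lem}

\begin{proof}
Let $Z$ be the preimage of $\Sigma$ under the proper map $G\times^P(\zf(\lf)+\nf)\to\g$. It surjects onto $\mathcal S\cap\Sigma$ and carries commuting actions of $Q$ and $\rho$. Since $G\times\Sigma\to\g$ is smooth, the $Q$-invariant projection $Z\to\zf(\lf)$ is smooth of relative dimension $0$. By birationality there is a single point of $Z$ over $e$, and by properness $\rho$ contracts $Z$ to it. Each element of $Q$ fixes this point and commutes with an \'etale map. It is therefore the identity near this point, and so on all of $Z$.
\end{proof}

\subsection{Types $G_2$, $F_4$ and $E_6$}

\begin{prop}\label{prop:E6}
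The relation $R$ is closed for every pair of type $G_2$ or $E_6$, and for the pair $(\mathfrak f_4,\so_9)$.
\end{prop}

\begin{proof}
Assume \eqref{eq:assume}. In type $G_2$ the only sheet of rank $2$ is the regular sheet, for which $A=1$. For $(\mathfrak f_4,\so_9)$ we have $\dim X\leq\dim\pp\git K=1$. Hence $\g$ is of type $E_6$. Here $G^\theta=K$, by Steinberg's connectedness theorem and because the center of $\widetilde G$ has odd order.

The orbits with $A\neq1$ are $A_2$, $D_4(a_1)$ and $E_6(a_3)$, with $\dim\g^e=36$, $20$ and $12$ respectively. For $E_6(a_3)$ we have $Q=\Z/2$, so $Q\subset G^\theta=K$. The Levi subalgebras with $\dim\zf(\lf)\geq2$ and $\dim\lf\geq20$ have types $D_4$, $A_4$ and $A_3+A_1$, and dimensions $30$, $26$ and $20$. By Section \ref{sec:borho}, we are left with the case where $e$ has type $D_4(a_1)$, $\lf$ has type $D_4$ or $A_3+A_1$, and $\dim X=2$.

For a Levi subalgebra of type $D_4$ (resp.\ $A_3+A_1$), the stabilizer in $W$ of its center acts on this plane as a reflection group of order $6$ (resp.\ $2$) \cite{Howlett}. In particular,
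\begin{equation}\label{eq:minus}
\text{no element of $W$ acts as $-1$ on the center of either Levi subalgebra.}
\end{equation}

We claim that $\theta$ is outer. Otherwise every $x\in\pp$ would be $G$-conjugate to $-x$. The image of $X$ in $\g\git G$ is two-dimensional, and so is dense in the image of $\zf(\lf)$. Every element of $\zf(\lf)$ would then be $W$-conjugate to its negative. Since $W$ is finite, a single element would act as $-1$ on $\zf(\lf)$, contradicting \eqref{eq:minus}.

Now $A=S_3$, and $T=Q^\circ$ is the connected center of a Levi subgroup $L'$ of type $D_4$. The normalizer of $L'$ preserves the subregular nilpotent orbit of $L'$, so $A$ acts on $T$ as the reflection group of order $6$. An outer automorphism of $\g$ which preserves $T$ acts on it as $-w$ for some $w\in W$. By \eqref{eq:minus}, $\theta$ acts non-trivially on $T$.

The action of $\theta$ on the cocharacter lattice of $T$ normalizes a subgroup of order $3$, so it is a symmetry of order $2$ of the hexagonal lattice. It is thus either $-1$ or the interchange of two basis vectors. In both cases, every $t\in T$ with $t\theta(t)=1$ has the form $t'\theta(t')^{-1}$ with $t'\in T$. Given $a\in Q$ with $\theta(a)=at$, the element $at'$ is then fixed by $\theta$. Hence $Q\cap K=Q^\theta$ surjects onto $A^\theta$, and Lemma \ref{lem:S3} completes the proof.
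\end{proof}

\subsection{Types $E_7$ and $E_8$}

\begin{prop}\label{prop:E78}
The relation $R$ is closed for every pair of type $E_7$, and for the pair $(\mathfrak e_8,\mathfrak e_7\oplus\mathfrak{sl}_2)$.
\end{prop}

\begin{proof}
Here $\theta$ is inner and $-1\in W$. The following table lists all orbits of $E_7$ with $A\neq1$, together with the type of $Q^\circ$. It does the same for those orbits of $E_8$ with $A\neq1$ which meet $\pp$. The latter can be read off from \cite{Djokovic}; they are the ones whose weighted Dynkin diagram vanishes at the four black nodes of the Satake diagram. A dash means that the orbit does not occur, and $T_i$ denotes a central torus of dimension $i$.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c|l}
orbit & $A$ & $Q^\circ$ in $E_7$ & $Q^\circ$ in $E_8$ & argument\\ \hline
$A_2$ & $\Z/2$ & $A_5$ & $E_6$ & Lemma \ref{lem:inner}(3)\\
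$A_2+A_1$ & $\Z/2$ & $A_3+T_1$ & $A_5$ & Lemma \ref{lem:inner}(3)\\
$A_3+A_2$ & $\Z/2$ & $A_1+T_1$ & $B_2+T_1$ & Lemma \ref{lem:inner}(3)\\
$A_4$ & $\Z/2$ & $A_2+T_1$ & $A_4$ & Lemma \ref{lem:inner}(3)\\
$A_4+A_1$ & $\Z/2$ & $T_2$ & $A_2+T_1$ & Lemma \ref{lem:inner}(3)\\
$D_5(a_1)$ & $\Z/2$ & $A_1+T_1$ & $A_3$ & Lemma \ref{lem:inner}(3)\\
$E_6(a_1)$ & $\Z/2$ & $T_1$ & $A_2$ & Lemma \ref{lem:inner}(3)\\
$E_6(a_3)$ & $\Z/2$ & $A_1$ & $G_2$ & Lemma \ref{lem:inner}(1)\\
$E_7(a_3)$, $E_7(a_4)$ & $\Z/2$ & $1$ & -- & Lemma \ref{lem:inner}(1)\\
$E_7(a_5)$ & $S_3$ & $1$ & -- & Lemma \ref{lem:inner}(2)\\
$2A_2$ & $\Z/2$ & -- & $2G_2$ & rank\\
$D_4(a_1)$ & $S_3$ & $3A_1$ & $D_4$ & rank\\
$D_4(a_1)+A_1$ & $\Z/2$ & $2A_1$ & -- & Lemma \ref{lem:birational}
\end{tabular}
\end{center}

In the first seven lines the Weyl group of $Q^\circ$ does not contain $-1$. Regular nilpotent elements, and the elements $D_5(a_1)$ of $D_5$ and $E_6(a_1)$ of $E_6$, have connected centralizers in the respective adjoint groups. Lemma \ref{lem:inner} thus applies as indicated. For the last three lines we assume \eqref{eq:assume}.

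In $E_8$, the orbits $2A_2$ and $D_4(a_1)$ have $\dim\g^e=92$ and $82$. A Levi subalgebra with $\dim\zf(\lf)\geq2$ has dimension at most $80$, so these cases do not arise.

In $E_7$, the orbits $D_4(a_1)$ and $D_4(a_1)+A_1$ have $\dim\g^e=39$ and $37$. The Levi subalgebras with $\dim\zf(\lf)\geq2$ and $\dim\lf\geq37$ have type $D_5$, of dimension $47$, or type $A_5$, of dimension $37$. A non-zero nilpotent orbit in $D_5$ has dimension at least $14$, so the first type is impossible. Hence $e$ has type $D_4(a_1)+A_1$, $\lf$ has type $A_5$ and $\mathcal O=0$.

By results of Fu \cite[Theorem 4.2]{Fu2}, \cite{Fu1}, the closure of this orbit has a birational Springer map. The Levi subalgebra of the corresponding parabolic has dimension $37$, and so has type $A_5$. There are two conjugacy classes of such Levi subalgebras, and one of them has Richardson orbit $D_4$, being the degree zero part of the Dynkin grading of this even orbit. Both Fu's Levi subalgebra and $\lf$ therefore lie in the other class. Lemma \ref{lem:birational} now gives \eqref{eq:star}.
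\end{proof}

\subsection{Completing the Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Cartan's classification of involutions, every unobstructed pair is covered by one of Propositions \ref{prop:classical}, \ref{prop:good-orth}, \ref{prop:E6} and \ref{prop:E78}. Together with Corollary \ref{cor:closed} and Theorem \ref{thm:criterion}, these give the first statement. The second statement consists of Propositions \ref{prop:bad-orth} and \ref{prop:bad-exc}.
\end{proof}

\begin{thebibliography}{GPPN23}

\bibitem[Bor81]{Borho} W. Borho, \emph{\"Uber Schichten halbeinfacher Lie-Algebren}, Invent. Math. 65 (1981), 283--317.

\bibitem[BK79]{BK} W. Borho and H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. 54 (1979), 61--104.

\bibitem[Bul11]{Bulois} M. Bulois, \emph{Sheets of symmetric Lie algebras and Slodowy slices}, J. Lie Theory 21 (2011), 1--54.

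\bibitem[BH16]{BH} M. Bulois and P. Hivert, \emph{Sheets in symmetric Lie algebras and slice induction}, Transform. Groups 21 (2016); arXiv:1407.1010.

\bibitem[CE15]{CE} G. Carnovale and F. Esposito, \emph{A Katsylo theorem for sheets of spherical conjugacy classes}, Represent. Theory 19 (2015), 263--280.

\bibitem[Car85]{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CM93]{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Djo88]{Djokovic} D. \v Z. Djokovi\'c, \emph{Classification of nilpotent elements in simple exceptional real Lie algebras of inner type and description of their centralizers}, J. Algebra 112 (1988), 503--524.

\bibitem[Fr\"u26]{Fruh} A. Fr\"uh, \emph{The singular Hitchin fibration, cameral data, and representation theory}, arXiv:2602.00274.

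\bibitem[Fu03]{Fu1} B. Fu, \emph{Symplectic resolutions for nilpotent orbits}, Invent. Math. 151 (2003), 167--186.

\bibitem[Fu07]{Fu2} B. Fu, \emph{Extremal contractions, stratified Mukai flops and Springer maps}, Adv. Math. 213 (2007); arXiv:math/0605431.

\bibitem[GPPN23]{GPPN} O. Garc\'ia-Prada and A. Pe\'on-Nieto, \emph{Abelianization of Higgs bundles for quasi-split real groups}, Transform. Groups 28 (2023).

\bibitem[HM24]{HM} T. Hameister and B. Morrissey, \emph{The Hitchin fibration for symmetric pairs}, arXiv:2407.00961.

\bibitem[How80]{Howlett} R. B. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) 21 (1980), 62--80.

\bibitem[IH05]{ImHof} A. E. Im Hof, \emph{The Sheets of a Classical Lie Algebra}, PhD thesis, Universit\"at Basel, 2005.

\bibitem[Kat83]{Katsylo} P. I. Katsylo, \emph{Sections of sheets in a reductive algebraic Lie algebra}, Math. USSR-Izv. 20 (1983), 449--458.

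\bibitem[Kol12]{Kollar} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, in: Current Developments in Algebraic Geometry, MSRI Publ. 59, Cambridge University Press, 2012, 227--256.

\bibitem[KR71]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.

\bibitem[Los22]{Losev} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022); arXiv:1605.00592.

\bibitem[MFK94]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[Oht91]{Ohta} T. Ohta, \emph{The closures of nilpotent orbits in the classical symmetric pairs and their singularities}, Tohoku Math. J. 43 (1991), 161--211.

\bibitem[Slo80]{Slodowy} P. Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Math. 815, Springer, 1980.

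\bibitem[Ste68]{Steinberg} R. Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[TY05]{TY} P. Tauvel and R. W. T. Yu, \emph{Lie Algebras and Algebraic Groups}, Springer, 2005.

\end{thebibliography}

\end{document}
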